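\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Weak statistics and the dynamics of mixed states]{On the prediction of unitary dynamics from the weak measurement statistics of mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a pure state, the complex conditional probabilities found in weak measurements predict the effect of every unitary transformation that commutes with the weak measurement. For mixed states, the known formula gives only a lower bound, and exact predictions have relied on separate knowledge of the complex overlaps between the two measurement bases. In this paper, it is shown that this knowledge is usually unnecessary. For almost all pairs of bases in dimension $d$ and almost all states of a given rank $r<d$, the weak statistics determine both the state and the overlaps. All output probabilities after the transformation then follow from rational functions of the measured data. The limit on the rank is optimal: for $d\geq 3$, there is an open set of full-rank states on which the prediction is ambiguous. Even at full rank, there are almost always only finitely many alternatives, and one eigenvalue of the state decides between them.
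\end{abstract}

\maketitle

\section{Introduction}

A weak measurement followed by post-selection assigns complex values to observables \cite{Aha88}, and the values assigned to projectors can be read as conditional probabilities \cite{Ste95}. Hofmann showed that these probabilities contain dynamical information \cite{Hof11}. If the initial state is pure, they give the exact output probability after any unitary that commutes with the weak measurement, and their phases define the action of the unitary that makes this probability largest. The formula involves measured numbers only. Nothing has to be known about the relation between the weakly measured basis and the basis used for post-selection. For mixed states, however, the same formula is only a lower bound.

Later work has treated mixed states by means of the corresponding joint distribution, the Kirkwood-Dirac distribution \cite{Kir33,Dir45,Arv24}. When the complex overlaps between the two bases are known and non-zero, this distribution determines the density matrix, and the dynamics follow \cite{Joh07,Hof12,Lun12,Bam14}. But the overlaps contain $(d-1)^2$ real parameters, and they are precisely the information that the pure state formula does without. For unspecified bases, there are inequalities that every such distribution obeys \cite{Liu25}, and the positive distributions of generic bases have been classified \cite{Lan24}. In tomography, low rank has been exploited for known measurements \cite{Hei13}, while unknown measurements have been treated using several preparations \cite{Sta12} or a sparse linear model of the calibration errors \cite{Rot23}. To my knowledge, it has not been established whether the weak statistics of a single mixed state suffice to predict its dynamics.

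In this paper, I show that the natural limit for exact predictions is rank $d-1$, where $d$ is the dimension of the Hilbert space. The starting point is a stationarity principle for the unknown overlaps. It has the form of the likelihood equations of algebraic statistics \cite{Huh13,Ago23}, and generically has finitely many solutions. Uniqueness can then be passed from each rank to the next, because the matrices of rank at most $r$ have a singularity along those of rank $r-1$. This singularity disappears at $r=d$, which is also where uniqueness fails.

Section \ref{sec:weak} recalls the known bound and identifies the assumptions needed to go beyond it. The results are stated in section \ref{sec:result}. The stationarity principle is derived in section \ref{sec:stat} and applied to pure and maximally mixed states in section \ref{sec:pure}. Section \ref{sec:finite} controls the number of solutions, section \ref{sec:rank} contains the induction on the rank, and section \ref{sec:full} treats full rank. Conclusions are drawn in section \ref{sec:concl}.

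\section{Weak statistics of mixed states}
\label{sec:weak}

Let $\{\ket{m}\}$ and $\{\ket{f}\}$ be orthonormal bases in dimension $d\geq 2$, and let $\hat\rho$ be the initial state. Multiplying the weak conditional probabilities $p(m|if)$ by the probability $p(f)=\bra{f}\hat\rho\ket{f}$ of the final outcome gives the weak statistics
\begin{equation}
Q_{mf}=p(m|if)\,p(f)=\langle f|m\rangle\bra{m}\hat\rho\ket{f}.
\end{equation}
A unitary that conserves $m$ is specified by an action $S=(S_1,\ldots,S_d)$, so that $\hat U_S=\sum_m \rme^{-\rmi S_m}\ket{m}\bra{m}$. The output probabilities after this transformation are
\begin{equation}
\label{eq:response}
p(f;S)=\sum_{m,m'}\rme^{-\rmi(S_m-S_{m'})}D^f_{mm'},\qquad
D^f_{mm'}=\langle f|m\rangle\bra{m}\hat\rho\ket{m'}\langle m'|f\rangle .
\end{equation}
The weak statistics are only the row sums of the matrices $D^f$. For $p(f)>0$, the Cauchy-Schwarz inequality for the vectors $\hat\rho^{1/2}\hat U_S^\dagger\ket{f}$ and $\hat\rho^{1/2}\ket{f}$ gives the bound of \cite{Hof11},
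\begin{equation}
\label{eq:bound}
p(f;S)\geq L(f;S)=\frac{1}{p(f)}\Big|\sum_m \rme^{-\rmi S_m}Q_{mf}\Big|^2 .
\end{equation}
For pure states, this is an equality. Conversely, suppose that it is an equality for some $f$ and all $S$, and that no overlap is zero. The vectors $\hat U_S^\dagger\ket{f}$ span the Hilbert space and $\hat\rho^{1/2}$ maps all of them onto one line, so the state is pure. If all $p(f)$ and all overlaps are non-zero, the unassigned probability
\begin{equation}
\Delta(S)=1-\sum_f L(f;S)
\end{equation}
therefore vanishes identically if and only if the state is pure.

Two assumptions are needed to predict how $\Delta(S)$ is distributed. Firstly, the dimension must be known. To see this, take a purification $\ket{\psi}$ of $\hat\rho$ and the orthonormal vectors $\ket{e_f}=(\ket{f}\bra{f}\otimes\hat 1)\ket{\psi}/\sqrt{p(f)}$. For any probability distribution $w_f$, replace the final measurement by
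\begin{equation}
\hat E_f=\ket{e_f}\bra{e_f}+w_f\Big(\hat 1-\sum_{f'}\ket{e_{f'}}\bra{e_{f'}}\Big).
\end{equation}
Since $\hat E_f\ket{\psi}=(\ket{f}\bra{f}\otimes\hat 1)\ket{\psi}$, the weak statistics are unchanged, but the output probabilities become $L(f;S)+w_f\Delta(S)$. If larger Hilbert spaces are admitted, Eq.~(\ref{eq:bound}) cannot be improved.

Secondly, the data of different outcomes $f$ must be combined. The operator $\hat\sigma=\hat\rho-\hat\rho\ket{f}\bra{f}\hat\rho/p(f)$ is positive and is supported on the orthogonal complement of $\ket{f}$. Rotating it within this complement changes neither $p(f)$, nor $p(m|if)$, nor the rank of the state, although it changes the term $\bra{f}\hat U_S\hat\sigma\hat U_S^\dagger\ket{f}$ that is missing from Eq.~(\ref{eq:bound}). In the following, I therefore assume that both measurements refer to bases of the same $d$-dimensional space and that the whole array $Q$ is available. The overlaps remain unknown.

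\section{Exact predictions without knowledge of the overlaps}
\label{sec:result}

The experiment is described by the unitary matrix $B_{mf}=\langle m|f\rangle$ and the density matrix $\rho$ in the basis $\{\ket{m}\}$. I will call the pair $(B,\rho)$ an \emph{arrangement}, and the rank of $\rho$ its rank. Two arrangements are \emph{equivalent} if they differ only in the phases of the basis vectors, in which case they have the same $Q$ and the same $p(f;S)$. For arrangements of rank $r$, ``almost every'' refers to the Haar measure for $B$ and to the Lebesgue measure for the complex $d\times r$ matrix $\Psi$ in $\rho=\Psi\Psi^\dagger/\mathrm{Tr}(\Psi\Psi^\dagger)$. The main result consists of four statements.

\begin{itemize}
\item[(A)] \emph{Let $1\leq r\leq d-1$. For almost every arrangement of rank $r$, any arrangement of rank at most $r$ with the same $Q$ is equivalent to it. Moreover, there are rational functions $R^f_{mm'}$, depending only on $d$ and $r$, such that almost every arrangement of rank $r$ satisfies}
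\begin{equation}
\label{eq:main}
p(f;S)=\sum_{m,m'}\rme^{-\rmi(S_m-S_{m'})}R^f_{mm'}(Q,Q^*)\qquad\mbox{\emph{for all $f$ and $S$.}}
\end{equation}

\item[(B)] \emph{For almost every arrangement of rank $d$, at most $N_d$ inequivalent arrangements have the same $Q$. The number $N_d$ is finite, with $N_2=1$ and $N_3=26$. None of the other arrangements has a density matrix that shares an eigenvalue with $\rho$.}

\item[(C)] \emph{For $d\geq3$, there is a non-empty open set of arrangements of rank $d$, each of which has the same $Q$ as another arrangement of rank $d$ with a different function $p(f;S)$.}

\item[(D)] \emph{Almost every pure arrangement has a neighbourhood, including states of all ranks, in which $Q$ determines the arrangement up to equivalence without any assumption about the state.}
\end{itemize}

The equality found in \cite{Hof11} is the case $r=1$ of Eq.~(\ref{eq:main}), with $R^f_{mm'}=Q_{mf}Q_{m'f}^*/p(f)$. Since Eq.~(\ref{eq:main}) holds for all $S$, the weak statistics also determine the largest attainable value of $p(f;S)$ and the actions that attain it. It is not necessary to know the value of $r<d$ in advance, provided that one selects the compatible arrangement of lowest rank. Statement (C) shows that (A) cannot be extended to $r=d$ when $d\geq 3$.

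\section{A stationarity principle for the overlaps}
\label{sec:stat}

It is convenient to drop unitarity, self-adjointness and normalization for the moment. Let $\rho$ be any complex $d\times d$ matrix, let $B$ be invertible with inverse $C$, and assume that neither $B$ nor $C$ has a zero entry. Define
\begin{equation}
\label{eq:data}
Q_{mf}=C_{fm}(\rho B)_{mf},\qquad \tilde Q_{mf}=B_{mf}(C\rho)_{fm},
\end{equation}
and $D^f_{mm'}=C_{fm}\rho_{mm'}B_{m'f}$. For a physical arrangement, $\tilde Q=Q^*$. All of these quantities are invariant under the rescalings
\begin{equation}
(B,\rho)\to(\Lambda B\Lambda',\Lambda\rho\Lambda^{-1}),
\end{equation}
where $\Lambda$ and $\Lambda'$ are invertible and diagonal. Each pair can be rescaled to exactly one pair in which the first row and the first column of $B$ consist of ones.

Let $\mathcal{B}$ be the set of matrices $B$ in this standard form. It is the complement of a hypersurface in $\C^{(d-1)^2}$. Put
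\begin{equation}
X=\mathcal{B}\times\C^{d\times d},\qquad X_r=\{(B,\rho)\in X:\ \mathrm{rank}\,\rho\leq r\}.
\end{equation}
The variety $X_r$ is irreducible, has dimension $(d-1)^2+r(2d-r)$, and is smooth at the points of rank exactly $r$. A property will be called \emph{generic} on an irreducible variety if it holds outside a proper algebraic subset.

Both $Q$ and $\tilde Q$ have the row sums $\rho_{mm}$ and the column sums $(C\rho B)_{ff}$. Let $Y$ be the vector space of all pairs $y=(Q,\tilde Q)$ whose row sums and column sums agree. Eq.~(\ref{eq:data}) defines a map
\begin{equation}
\pi:X\to Y,\qquad \dim X=\dim Y=2d^2-2d+1 .
\end{equation}
The weak statistics thus contain exactly as many parameters as the state and the overlaps together.

Two observations connect this description with physical arrangements. Firstly, arrangements that give the same point of $X$ are equivalent. Indeed, $|B_{mf}|^2=B_{mf}C_{fm}$ is invariant under rescaling, so $|\Lambda_m\Lambda'_f|=1$ for all $m$ and $f$, and both $\Lambda$ and $\Lambda'$ can be taken unitary. If $Q$ has no zero entry, then every arrangement with this $Q$ has non-zero overlaps and is represented in $X$.

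Secondly, a generic property of $X_r$ that is unaffected by the normalization of $\rho$ holds for almost every arrangement of rank $r$. To see this, substitute $\rho=\Psi\tilde\Psi$, with $\tilde\Psi$ an $r\times d$ matrix. The exceptions then lie in the zero set of a non-zero polynomial in the entries of $B$, $\Psi$ and $\tilde\Psi$. In suitable local holomorphic coordinates, the conditions $B^\dagger=B^{-1}$ and $\tilde\Psi=\Psi^\dagger$ say that the coordinates are real. The polynomial therefore restricts to a non-zero real analytic function on the connected physical manifold, and it vanishes only on a null set.

For given data $y\in Y$, consider now the locally defined function
\begin{equation}
\label{eq:Phi}
\Phi_y(B)=\sum_{m,f}\left(\tilde Q_{mf}\ln B_{mf}+Q_{mf}\ln C_{fm}\right).
\end{equation}
It is locally invariant under rescaling, because the marginals of $Q$ and $\tilde Q$ agree. For any trial matrix $B$, the two equations in (\ref{eq:data}) can be solved separately for the state, giving matrices $\rho_1$ and $\rho_2$ with
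\begin{equation}
\label{eq:rho}
(\rho_1B)_{mf}=Q_{mf}/C_{fm},\qquad (C\rho_2)_{fm}=\tilde Q_{mf}/B_{mf}.
\end{equation}
Using $B\,\rmd C=-\rmd B\,C$, one finds
\begin{equation}
\label{eq:dPhi}
\rmd\Phi_y=\mathrm{Tr}(C\rho_2\,\rmd B)+\mathrm{Tr}(\rho_1B\,\rmd C)=\mathrm{Tr}\left[(\rho_2-\rho_1)\,\rmd B\,C\right].
\end{equation}
Thus $B$ is compatible with the data if and only if $\Phi_y$ is stationary at $B$, and the state is then given by Eq.~(\ref{eq:rho}). The fibre $\pi^{-1}(y)$ corresponds exactly to the stationary points of $\Phi_y$ in $\mathcal{B}$.

For physical data and unitary $B$, the function is
\begin{equation}
\Phi_y=\sum_{m,f}\left(\mathrm{Re}(Q_{mf})\ln|\langle m|f\rangle|^2+2\,\mathrm{Im}(Q_{mf})\,\mathrm{Arg}\langle m|f\rangle\right).
\end{equation}
The real parts of the weak statistics multiply the logarithms of the transition probabilities, as they would in a log-likelihood, while the imaginary parts multiply the phases.

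\section{Pure states and the maximally mixed state}
\label{sec:pure}

If $\rho=uv^T$ has rank at most one, Eq.~(\ref{eq:data}) gives
\begin{equation}
\label{eq:rankone}
\tilde Q_{mf}=v_m\,B_{mf}\,(Cu)_f .
\end{equation}
When $\tilde Q$ has no zero entry, $B$ is simply the standard form of $\tilde Q$, and $\rho$ follows from Eq.~(\ref{eq:rho}). A generic point of $X_1$ is therefore the only point of $X_1$ with its data.

It will also be necessary to know that $\pi$ is locally invertible at such points. Call $x=(B,\rho)$ \emph{regular} if the derivative of $\pi$ at $x$ is invertible. A sufficient condition is that the Hessian of $\Phi_{\pi(x)}$ on $\mathcal{B}$ is non-degenerate at $B$. For if a variation $(\delta B,\delta\rho)$ leaves the data unchanged to first order, differentiating $\rmd\Phi_y=0$ shows that $\delta B$ is in the kernel of the Hessian. Then $\delta B=0$, and Eq.~(\ref{eq:rho}) gives $\delta\rho=0$. On the space of all matrices $B$, the $2d-1$ rescaling directions always lie in the kernel. It is therefore enough to show that the Hessian is non-degenerate on some space of variations of dimension $(d-1)^2$, and $B$ need not be put in standard form.

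Let $I$ be the identity, let $J$ be the matrix of ones, and take
\begin{equation}
B=aI+(1-a)\frac{J}{d},\qquad C=\frac{1}{a}I+\Big(1-\frac1a\Big)\frac{J}{d}.
\end{equation}
The entries are non-zero for all but finitely many $a$. Consider the variations $\delta B=H$ with zero row and column sums, which form a space of dimension $(d-1)^2$. To first order, $\delta C=-H/a^2$. To all orders, the row sums of $B$ and $C$ remain equal to one. On this space, the quadratic form
\begin{equation}
\label{eq:kappa}
\sum_{m\neq f}H_{mf}^2+\kappa\sum_m H_{mm}^2
\end{equation}
is non-degenerate for all but finitely many $\kappa$, since its determinant is a polynomial in $\kappa$ that is non-zero at $\kappa=1$.

For the rank-one matrix $\rho=J$, the data are $Q_{mf}=C_{fm}$ and $\tilde Q_{mf}=B_{mf}$. In the expansion of the logarithms in Eq.~(\ref{eq:Phi}), the terms linear in the changes of $B$ and $C$ sum to zero. The second order part in $H$ is
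\begin{equation}
-\frac12\sum_{m,f}H_{mf}^2\Big(\frac{1}{B_{mf}}+\frac{1}{a^4C_{mf}}\Big).
\end{equation}
The bracket has the value $\alpha$ for $m\neq f$ and $\beta$ for $m=f$, where
\begin{equation}
\alpha=-\frac{d(a^2+a+1)}{a^3},\qquad
\beta=\frac{d}{1+(d-1)a}+\frac{d}{a^3(a+d-1)}.
\end{equation}
The ratio $\kappa=\beta/\alpha$ is a non-constant rational function of $a$, since it tends to $-2/(3d)$ for $a\to1$ and to $-1/(d-1)$ for $a\to\infty$. The Hessian is therefore non-degenerate for all but finitely many $a$. Regularity is the non-vanishing of a determinant, and every $X_r$ is irreducible and contains $X_1$. Consequently, \emph{a generic point of every $X_r$ is regular.}

For $\rho=I$, the data are $Q_{mf}=\tilde Q_{mf}=T_{mf}$ with $T_{mf}=B_{mf}C_{fm}$. The sum of these products is $d$ for every $B$, so the second order part of $\Phi_y$ is $-\frac12\sum(\delta T_{mf})^2/T_{mf}$. Both on and off the diagonal,
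\begin{equation}
\delta T_{mf}=H_{mf}C_{fm}-\frac{B_{mf}H_{fm}}{a^2}=\frac{a-1}{a^2d}\,(aH+H^T)_{mf}.
\end{equation}
For $a\neq\pm1$, the map $H\to aH+H^T$ is invertible on the space of variations. In the new variables, the Hessian is again proportional to the form (\ref{eq:kappa}), with the non-constant coefficient
\begin{equation}
\kappa=\frac{T_{12}}{T_{11}}=-\frac{(a-1)^2}{(1+(d-1)a)(a+d-1)}.
\end{equation}
Hence \emph{$(B,I/d)$ is regular for generic $B$}, and in particular for almost every unitary $B$. This second fact is closely related to the generic property of pairs of bases established in \cite{Lan24}.

Statement (D) can now be proved. Take a regular pure arrangement whose $Q$ has no zero entry. Any arrangement with the same $Q$ has $\Delta(S)=0$ for all $S$. It is therefore pure by section \ref{sec:weak}, and equivalent to the first by Eq.~(\ref{eq:rankone}). Suppose that a sequence of arrangements converged to the pure one, each having the same $Q$ as some inequivalent arrangement. The set of all arrangements is compact, so a subsequence of the alternatives would converge, and its limit would be equivalent to the pure arrangement. Both sequences would then approach the same regular point of $X$. This is impossible, since $\pi$ is injective near that point.

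\section{The number of solutions}
\label{sec:finite}

To compare different ranks, one must know that solutions do not escape to infinity as the data approach those of a state of lower rank. The following residue argument is a version of the one used for likelihood equations in \cite{Huh13}. Standard properties of algebraic varieties and finite maps are used as in \cite{Sha13}.

Call $y\in Y$ \emph{resonant} if
\begin{equation}
\label{eq:res}
\sum_{m,f}\left(b_{mf}\tilde Q_{mf}+c_{mf}Q_{mf}\right)=0
\end{equation}
for some integers $b_{mf}$ and $c_{mf}$ such that the left hand side does not vanish on all of $Y$. By the definition of $Y$, it vanishes on all of $Y$ exactly when $b_{mf}=-c_{mf}=\xi_m+\eta_f$ for some numbers $\xi_m$ and $\eta_f$.

Let $x(t)=(B(t),\rho(t))$ be a curve in $X$ for small complex $t\neq0$, meromorphic at $t=0$, whose data converge to a non-resonant point $y_0$. Let $b_{mf}$ and $c_{mf}$ be the orders of $B_{mf}(t)$ and $C_{fm}(t)$ at $t=0$. Applied to the tangent of this curve, Eq.~(\ref{eq:dPhi}) reads
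\begin{equation}
\sum_{m,f}\left(\tilde Q_{mf}(t)\frac{\dot B_{mf}(t)}{B_{mf}(t)}+Q_{mf}(t)\frac{\dot C_{fm}(t)}{C_{fm}(t)}\right)=0 .
\end{equation}
Multiplying by $t$ and letting $t\to0$ gives Eq.~(\ref{eq:res}) at $y_0$. Hence $b_{mf}=-c_{mf}=\xi_m+\eta_f$. In the standard form, $b_{1f}=b_{m1}=0$, so all of the orders are zero. The entries of $B$ and $C$ therefore have finite non-zero limits, and $\rho$ has a limit by Eq.~(\ref{eq:rho}). The curve converges in $X$.

Now embed $X$ as a closed subvariety of some $\C^M$, using as coordinates the entries of $\rho$, $B$ and $C$ and the reciprocals of the entries of $B$ and $C$. Let $\Gamma$ be the closure of the graph of $\pi$ in $\mathbb{P}^M\times Y$. The part of $\Gamma$ at infinity projects onto an algebraic subset of $Y$, whose complement will be called $\Omega$. Every point of $\Gamma$ at infinity lies on an algebraic curve in $\Gamma$ that meets the graph. A branch of this curve gives a meromorphic $x(t)$ with convergent data and no limit in $X$. It follows that $\Omega$ contains all non-resonant data. Over $\Omega$, the map $\pi$ is proper by construction. Its fibres are compact affine varieties and hence finite sets. Thus \emph{$\pi$ is a finite map over $\Omega$.}

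Moreover, \emph{a generic point of every $X_r$ has its data in $\Omega$.} To see this, let $\ell$ be a non-zero linear form on $Y$. Since $\pi$ has regular points, $\ell\circ\pi$ is not identically zero. It is linear in $\rho$, and the matrices of rank one span $\C^{d\times d}$, so it is not identically zero on $X_1$ either. The countably many conditions (\ref{eq:res}) cannot cover the irreducible variety $X_1$. The Zariski open set $\pi^{-1}(\Omega)$ therefore meets $X_1$, and hence every $X_r$.

The number $N_d$ of points in a generic fibre can be identified with the help of a theorem of Huh \cite[Theorem 1]{Huh13}. It states that, on a smooth irreducible closed subvariety of $(\C^*)^k$, the function $\sum_j u_j\ln z_j$ with generic coefficients has finitely many stationary points, and that their number is the absolute value of the Euler characteristic $\chi$. The entries of $B$ and $C$ embed $\mathcal{B}$ in this way, apart from the $2d-1$ constant entries of $B$, which can be omitted. The coefficients of the remaining terms of Eq.~(\ref{eq:Phi}) are free coordinates on $Y$. Thus
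\begin{equation}
N_d=|\chi(\mathcal{B})| .
\end{equation}
For $d=2$, $\mathcal{B}=\C\setminus\{0,1\}$ and $N_2=1$. For $d=3$, the columns of $(I\,|\,B)$ identify $\mathcal{B}$ with the moduli space of six labelled points in the projective plane, no three of them collinear. Its Euler characteristic is known to be $26$ \cite{Ago23}. This proves the first part of (B). Note that $N_d$ counts all complex solutions, some of which may be unphysical.

\section{From pure states to higher ranks}
\label{sec:rank}

Call $x'$ a \emph{partner} of $x$ if $x'\neq x$ and $\pi(x')=\pi(x)$. The central claim is that, for $1\leq r\leq d-1$,
\begin{equation}
\label{eq:claim}
\mbox{a generic point of $X_r$ has no partner in $X_r$.}
\end{equation}
The case $r=1$ was settled by Eq.~(\ref{eq:rankone}). Let $2\leq r\leq d-1$, and suppose that the claim is true for $r-1$ but false for $r$. Write $n=\dim X_r$.

The first step is to show that the partners can be followed down to rank $r-1$. Put $X_r'=X_r\cap\pi^{-1}(\Omega)$ and
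\begin{equation}
W=\{(x,x')\in X_r'\times X_r':\ \pi(x)=\pi(x')\}.
\end{equation}
By section \ref{sec:finite}, the projection of $W$ onto the first factor is finite. Since the claim fails, $W$ has an irreducible component $Z$ that is not contained in the diagonal and whose projection is dense in $X_r'$. Finite maps are closed and preserve dimension, so $Z$ projects onto all of $X_r'$ and has dimension $n$.

Choose a generic point $x_0$ of $X_{r-1}$. It has rank exactly $r-1$, it is regular, its data lie in $\Omega$, and it has no partner in $X_{r-1}$. There is a point $x_1$ with $(x_0,x_1)\in Z$. Let $\tau$ be the holomorphic local inverse of $\pi$ with $\tau(\pi(x_0))=x_0$, and define $g=\tau\circ\pi$ near $x_1$. Close to $(x_0,x_1)$, every point of $W$ has the form $(g(x'),x')$.

If $x_1$ were equal to $x_0$, then $g$ would be the identity. An open part of $Z$, and hence all of $Z$, would lie in the diagonal. Thus $x_1$ is a partner of $x_0$, and it must have rank exactly $r$. In particular, $X_r$ is a manifold of dimension $n$ near $x_1$. Locally, the second projection identifies $Z$ with an analytic subset of dimension $n$ of this manifold, which must contain a neighbourhood of $x_1$. Consequently, $g$ restricts to a holomorphic map of germs
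\begin{equation}
\label{eq:germ}
g:(\C^n,0)\cong(X_r,x_1)\to(X_r,x_0),\qquad g^{-1}(x_0)=\{x_1\}.
\end{equation}
The last equality holds because the fibre of $\pi$ is finite.

The second step is to show that no such map exists. The obstruction is a classical property of the cone of rank-one matrices, and it follows from two facts of local analytic geometry \cite{Gra84}. A holomorphic map germ whose central fibre is a single point is finite, so that the image of an analytic germ is an analytic germ of the same dimension. In addition, analytic germs of dimensions $n_1$ and $n_2$ at the origin of $\C^n$ intersect in dimension at least $n_1+n_2-n$.

At $x_0$, some $(r-1)\times(r-1)$ block of $\rho$ is invertible. Let $K$ be its Schur complement, a square matrix of size $k=d-r+1$. Near $x_0$, the entries of $K$ can replace the corresponding entries of $\rho$ as coordinates, and $\mathrm{rank}\,\rho=r-1+\mathrm{rank}\,K$. If $z\in\C^s$ denotes all remaining coordinates, centred at $x_0$, then locally
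\begin{equation}
X_r=\{(z,K):\ \mathrm{rank}\,K\leq1\},\qquad n=s+2k-1 .
\end{equation}
This germ is irreducible, being the product of $\C^s$ with the cone over an irreducible projective variety. The image of $g$ has dimension $n$, so it is the whole germ.

Since $r\leq d-1$, the matrix $K$ has at least two rows. The germ therefore contains the linear spaces
\begin{eqnarray}
A_1&=&\{(z,K):\ \mbox{all rows of $K$ except the first are zero}\},\nonumber\\
A_2&=&\{(0,K):\ \mbox{all rows of $K$ except the second are zero}\}.
\end{eqnarray}
They have dimensions $s+k$ and $k$, and they meet only at $x_0$. Because $g$ is finite and onto, their inverse images in $\C^n$ have at least these dimensions. It follows that
\begin{equation}
\dim\left(g^{-1}(A_1)\cap g^{-1}(A_2)\right)\geq(s+k)+k-n=1 .
\end{equation}
But this intersection is $g^{-1}(x_0)$, which is a single point by Eq.~(\ref{eq:germ}). The contradiction proves the claim (\ref{eq:claim}).

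By section \ref{sec:stat}, the uniqueness part of (A) follows. A generically injective map of an irreducible complex variety is birational onto the closure of its image. The functions $D^f_{mm'}$ on $X_r$ are therefore rational functions of $(Q,\tilde Q)$. By comparing terms of equal degree in $\rho$, their denominators can be taken homogeneous, so that the exceptional set does not depend on the normalization. Setting $\tilde Q=Q^*$ in Eq.~(\ref{eq:response}) gives Eq.~(\ref{eq:main}) and completes the proof of (A).

\section{Full-rank states and the limits of prediction}
\label{sec:full}

For $r=d$, the Schur complement is a single number and the argument above breaks down. Nevertheless, the result for $r=d-1$ shows that very little additional information is needed. Consider
\begin{equation}
\mathcal{E}=\{(x,\lambda)\in X\times\C:\ \det(\rho-\lambda I)=0\}.
\end{equation}
The substitution $\rho\to\rho-\lambda I$ identifies $\mathcal{E}$ with $X_{d-1}\times\C$, so it is irreducible and has the same dimension as $X$. Let $\mathcal{E}'$ be the constructible subset on which $x$ has a partner that also has the eigenvalue $\lambda$.

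If $\mathcal{E}'$ had the full dimension, it would be dense in $\mathcal{E}$ in the usual topology. For a generic point $x_0$ of $X_{d-1}$, there would be a sequence $(x_j,\lambda_j)\to(x_0,0)$ with partners $x_j'$ that have the eigenvalues $\lambda_j$. Since $\pi$ is proper over $\Omega$, a subsequence of the $x_j'$ would converge. Its limit would have the data of $x_0$ and the eigenvalue zero, so it would be equal to $x_0$ by the claim (\ref{eq:claim}). This contradicts the injectivity of $\pi$ near the regular point $x_0$. Hence $\dim\mathcal{E}'<\dim X$, and a generic point of $X$ shares no eigenvalue with any partner. This completes the proof of (B).

It remains to show that the ambiguity occurs for physical states. Choose the phases of the basis vectors so that the first row and column of the unitary matrix $B$ are positive. Such matrices without zero entries, together with positive definite matrices $\rho$ of arbitrary trace, form a real manifold $\mathcal{M}$ of dimension $(d-1)^2+d^2$. The arrays $Q$ with real marginals form a real vector space of the same dimension. Near a regular point, the map from $\mathcal{M}$ to this space is continuous and injective. By invariance of domain, it is open there.

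For $d\geq3$, the entry $B_{22}$ is not real for the Fourier matrix. By analyticity, the same is true for almost every unitary matrix. By section \ref{sec:pure}, one can therefore choose $B$ such that $B_{22}$ is not real and $(B,I/d)$ is regular. Its complex conjugate $(B^*,I/d)$ is also regular, and both have the weak statistics $Q_{mf}=|B_{mf}|^2/d$. Take neighbourhoods of these two points in $\mathcal{M}$ on which $\mathrm{Im}\,B_{22}$ has constant and opposite signs. Their images both contain a neighbourhood of the common $Q$. Every arrangement sufficiently close to $(B,I/d)$ thus has a partner close to $(B^*,I/d)$. The partner is normalized, because the trace is the sum of all $Q_{mf}$.

Now restrict to the open subset with $\rho_{12}\neq0$. According to Eq.~(\ref{eq:response}), the function $p(f;S)$ determines its Fourier coefficient $D^f_{12}$. The ratio
\begin{equation}
\frac{D^{2}_{12}}{D^{1}_{12}}=\frac{B_{12}^*B_{22}}{B_{11}^*B_{21}}
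\end{equation}
is a positive multiple of $B_{22}$. The arrangement and its partner cannot have the same coefficients, since the imaginary parts of $B_{22}$ have opposite signs. Their output probabilities therefore differ for some $f$ and $S$, which proves (C).

The qubit is an exception to this ambiguity, and its solution can be given explicitly. The Pauli algebra shows that $T_{11}=1-T_{12}=\mathrm{Re}(Q_{11}+Q_{22})$ for every state, where $T_{mf}=|\langle m|f\rangle|^2$. Hence $D^f_{12}=Q_{1f}-T_{1f}(Q_{11}+Q_{12})$, and the optimal action has $S_1-S_2=\mathrm{Arg}\,D^f_{12}$. A closely related decomposition of the weak statistics was given by Johansen \cite{Joh07}.

\section{Conclusions}
\label{sec:concl}

The exact relation between weak measurement statistics and unitary dynamics is not restricted to pure states. If the dimension is known and all final outcomes are recorded, the weak statistics of almost any state of rank $r<d$ determine the state, the overlaps between the bases, the output probabilities after every transformation that conserves $m$, and the actions that maximize them. The prediction is obtained by finding the stationary points of Eq.~(\ref{eq:Phi}) and selecting the one for which Eq.~(\ref{eq:rho}) gives the lowest rank.

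At full rank and $d\geq3$, both uniqueness and ambiguity occur on open sets. The prediction is unique near generic pure states and can be ambiguous near the maximally mixed state. Almost always, the ambiguity is finite and is removed by one eigenvalue, such as the smallest one, which specifies the amount of white noise in the state.

These results concern exact data and generic arrangements. They do not settle the problem for a prescribed pair of bases, such as the Fourier pair. They also provide neither closed expressions for the rational functions at general rank nor uniform bounds on the effects of statistical errors. What they establish is that the information missing from the mixed state inequality at one outcome is generically contained in the weak statistics of the other outcomes, for every rank below the dimension.

\end{document}
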